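\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The strong maximal operator]{On the endpoint regularity of the \\ strong maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MM$ be the strong maximal operator on $\R^d$, centered or not. We prove that if $f\in W^{1,1}(\R^d)$ and $\nabla f\in L(\log L)^{d-1}$, then $\nabla\MM f$ is locally integrable and depends continuously on $f$. This is the exact endpoint: if the Young function of the gradient has a smaller order of growth, then $\MM f$ may have infinite variation on every cube. The proof rests on an inequality for an arbitrary family of functions on the line,
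$$\Var\Big(\sup_{g}Mg\Big)\le(1+2\log 2)\,\Var\Big(\sup_g g\Big),$$
where $M$ is the centered Hardy--Littlewood maximal operator. We show that the constant $1+2\log2$ is best possible. We also obtain the endpoint estimate on $\Z^d$, with the sharp power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Kinnunen \cite{Ki} proved that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Luiro \cite{Lu} proved that it is continuous there. Kinnunen's argument dominates the gradient of the maximal function by the maximal function of the gradient. At $p=1$ it gives local integrability only if $\nabla f\in L\log L$. Haj\l asz and Onninen \cite[Question 1]{HO} asked, in effect, whether this logarithm can be removed.

\smallskip

On the line the answer is positive. The non-centered operator does not increase the variation \cite{Ta,AP1}, and Kurka \cite{Ku} showed that the centered one increases it by a factor of at most $240004$. The corresponding results on $\Z$ are in \cite{BCHP,Te}. It is conjectured that the centered constant is $1$, and this is known for characteristic functions \cite{BW,CW}.

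\smallskip

In higher dimensions, Carneiro and Hughes \cite{CH} proved that $f\mapsto\nabla Mf$ is bounded and continuous on $l^1(\Z^d)$ for the centered and non-centered operators associated to a convex body. On $\R^d$ the endpoint bound was obtained by Weigt \cite{We} for non-centered cubes and by OpenAI \cite{OA} for centered discs. Long \cite{Lo} then proved boundedness and continuity in every dimension for centered averages over a fixed convex body with $C^{1,\theta}$ boundary. In all of these results the averaging sets have bounded eccentricity.

\subsection{The multi-parameter analogue}
We study here the basic operator whose averaging sets have unbounded eccentricity. A {\it box} is a product of $d$ compact intervals. The {\it strong maximal function} of $f\in L^1_{loc}(\R^d)$ is
$$\MM f(x)=\sup_R\frac1{|R|}\int_R|f|,$$
where $R$ runs over the boxes centered at $x$ (centered case) or over the boxes containing $x$ (non-centered case). The symbol $\MM$ stands for either operator.

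\smallskip

By the work of Jessen, Marcinkiewicz and Zygmund \cite{JMZ}, $\MM f$ is locally integrable when $f\in L(\log L)^d$. Kinnunen's argument therefore gives Sobolev bounds for $p>1$ (see also \cite{LXY}), and it gives $\nabla\MM f\in L^1_{loc}$ when $\nabla f\in L(\log L)^d$. On the other hand, Aldaz and P\'erez L\'azaro \cite{AP2} showed that the strong maximal operator does not map $BV$ boundedly into $W^{1,1}$, even locally. The multi-parameter form of the Haj\l asz--Onninen question thus asks how many of the $d$ logarithms can be removed. We show that the answer is exactly one.

\smallskip

Let $\Phi(t)=t\log^{d-1}(e+t)$, and let $X$ be the space of $f\in W^{1,1}(\R^d)$ with $\int\Phi(|\nabla f|)<\infty$, normed by $\|f\|_{L^1}+\|\nabla f\|_{L^\Phi}$. We write $t_\pm=\max\{\pm t,0\}$.

\begin{theorem}[Endpoint regularity of the strong maximal operator]\label{thm1}
Let $d\ge2$, and let $\MM$ be the centered or the non-centered strong maximal operator.
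\begin{enumerate}
\item[(i)] (Boundedness) If $f\in X$, then $\MM f\in W^{1,1}_{loc}(\R^d)$. For $1\le i\le d$ and $\lambda>0$,
\begin{equation}\label{main}
\int_{\R^d}\big(|\partial_i\MM f|-\lambda\big)_+\le C_d\int_{\{|\partial_if|>\lambda/C_d\}}|\partial_if|\,\log^{d-1}\Big(e+\frac{|\partial_if|}{\lambda}\Big).
\end{equation}
In particular, $\int_K|\nabla\MM f|\le C_d'\big(|K|+\int_{\R^d}\Phi(|\nabla f|)\big)$ for every measurable set $K$.
\item[(ii)] (Continuity) If $|K|<\infty$, the map $f\mapsto\nabla\MM f$ is continuous from $X$ to $L^1(K)$.
\item[(iii)] (Optimality) Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and increasing, with $\Psi(0)=0$ and $\Psi(t)/\Phi(t)\to0$ as $t\to\infty$. Then there is $f\in W^{1,1}(\R^d)$ with $\int\Psi(|\nabla f|)<\infty$ such that $\MM f$ has infinite variation on every open cube.
\end{enumerate}
\end{theorem}

On a line parallel to an axis, $\MM f$ is a supremum of infinitely many one-dimensional maximal functions. The variation of a supremum is not controlled by the largest variation of its terms, so the one-dimensional theorems above do not apply as they stand. We prove a version for families, and for this version we can determine the best constant.

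\smallskip

On the line it is convenient to omit absolute values. We put
$$A_rg(t)=\frac1{2r}\int_{t-r}^{t+r}g,\qquad Mg=\sup_{r>0}A_rg,\qquad \wM g(t)=\sup_{I\ni t}\frac1{|I|}\int_Ig,$$
where $I$ runs over compact intervals. We write $\Var(w)$ for the total mass of the distributional derivative of $w$.

\begin{theorem}[Sharp variation inequality for families]\label{thm2}
Let $\G$ be a countable, uniformly bounded family of real measurable functions on $\R$, and put $\kappa=1+2\log2$.
\begin{enumerate}
\item[(i)] (Centered case) We have
$$\Var\Big(\sup_{g\in\G}Mg\Big)\le\kappa\,\Var\Big(\sup_{g\in\G}g\Big).$$
The constant $\kappa$ cannot be lowered, even for finite families of non-negative step functions.
\item[(ii)] (Non-centered case) We have
$$\Var\Big(\sup_{g\in\G}\wM g\Big)\le\Var\Big(\sup_{g\in\G}g\Big).$$
\end{enumerate}
\end{theorem}

No regularity is required of the individual functions $g$. Only their upper envelope appears on the right.

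\smallskip

Our last result concerns the setting of \cite{CH}. On $\Z^d$ we define $\MM$ with the counting measure, and we put $\partial_if(n)=f(n+e_i)-f(n)$.

\begin{theorem}[The discrete strong maximal operator]\label{thm3}
Let $f:\Z^d\to\R$ satisfy $\nabla f\in l^1(\Z^d)$, and let $Q\subset\Z^d$ be a cube with $N$ points on each side. In the centered and the non-centered case,
$$\sum_{n\in Q}|\partial_i\MM f(n)|\le\kappa\,(2+2\log N)^{d-1}\,\|\partial_if\|_{l^1(\Z^d)}.$$
The order $(\log N)^{d-1}$ is attained when $f$ is a point mass.
\end{theorem}

The main idea is in the proof of Theorem \ref{thm2}(i). We truncate the radii at a scale $\rho$, and compare the variation at that scale with its mean over all smaller scales. This leads to a differential inequality in $\rho$ whose error term involves only the envelope.

\smallskip

Several other ingredients come from earlier work. Slopes are estimated by shrinking a maximizing interval, in the spirit of the gradient bounds in \cite{BW,CW}. Theorem \ref{thm2}(ii) follows from the absence of local maxima away from the contact set, as in \cite{Ta,AP1}. For continuity we combine the stability of maximizers, used in \cite{Lu,CH}, with uniform integrability. A one-parameter estimate of the type \eqref{main} appears in \cite{Lo}.

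\medskip

\noindent{\it Remark 1:} For a family with one element, Theorem \ref{thm2}(i) contains Kurka's inequality. We do not settle the conjecture that the constant is then $1$. The sharpness of $\kappa$ shows that the conjecture is false for families, so a proof of it must use information that is lost on passing to an envelope.

\medskip

\noindent{\it Remark 2:} Let $F$ be bounded and strongly measurable, with values in a Banach space. Applying Theorem \ref{thm2}(i) to a countable norming set of functionals gives
$$\Var\Big(\sup_{r>0}\|A_rF\|\Big)\le\kappa\,\Var\big(\|F\|\big),$$
and the finite-dimensional $l^\infty$ spaces show that $\kappa$ is the best constant valid for all spaces. In the same way, $\sup_{\xi\in\Lambda}\sup_{r>0}|A_r(e^{i\xi(\cdot)}f)|$ has variation at most $\kappa\Var(|f|)$, for every set of frequencies $\Lambda\subset\R$.

\medskip

\noindent{\it Remark 3:} One cannot take $\lambda=0$ on the left of \eqref{main} and hope for a finite bound. For any nonzero test function $f$ we have $\MM f(0,x_2,\dots,x_d)\ge c\prod_{j\ge2}(1+|x_j|)^{-1}$, while $\MM f\to0$ as $x_1\to\infty$. Hence $\partial_1\MM f\notin L^1(\R^d)$.

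\section{Proof of Theorem \ref{thm2} - Upper bounds}

We shall use the area formula for a locally Lipschitz function $w$ on $\R$ in the following form. For measurable $E$ we have $\int_E|w'|=\int_\R\#\big(E\cap w^{-1}(\tau)\big)\dd\tau$. Moreover, for almost every $\tau$, the derivative $w'$ exists and is nonzero at every point of $w^{-1}(\tau)$.

\subsection{Centered case}
The following lemma is the core of the paper.

\begin{lemma}\label{core}
Let $h,g_1,\dots,g_n$ be locally Lipschitz on $\R$, with $g_j\le h$ for all $j$. Put $v_0=h$ and
$$v_\rho=\max\Big\{h,\ \max_j\sup_{0<r\le\rho}A_rg_j\Big\}\qquad(\rho>0).$$
Then $\int_\R(v_\rho')_+\le\kappa\int_\R(h')_+$ for every $\rho>0$.
\end{lemma}

\subsubsection{Set up}
On $[-L,L]$ the function $v_\rho$ depends only on the data on $[-L-\rho,L+\rho]$. We extend the data by constants outside the latter interval. This preserves $g_j\le h$ and does not increase $\int(h')_+$. Since $L$ is arbitrary, we may assume that all the given functions are Lipschitz and constant on two half-lines.

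\smallskip

The functions $v_s$ then have a common Lipschitz constant, and they are continuous and nondecreasing in $s$. For $s$ in a bounded range they equal $h$ outside a fixed compact set. Hence
$$V(s)=\int_\R(v_s')_+$$
is locally bounded and lower semicontinuous. Define
$$H_\rho^-(t)=\max_{[t-\rho,t]}h,\qquad H_\rho^+(t)=\max_{[t,t+\rho]}h,\qquad B(\rho)=\int_\R\big(\min\{H^-_\rho,H^+_\rho\}-h\big).$$
The function $B$ is non-negative and nondecreasing. Our first aim is the inequality
\begin{equation}\label{gronwall}
\rho V(\rho)-\int_0^\rho V(s)\dd s\le B(\rho)\qquad(\rho>0).
\end{equation}

\subsubsection{The choice of a direction}
Fix $\rho$ and write $H^\pm=H^\pm_\rho$. Consider the bounded open set $U=\{H^+>H^-\}$. We claim that if $(\alpha,\beta)$ is a component of $U$, then
\begin{equation}\label{contact}
h(\beta)=H^-(\beta)=H^+(\beta).
\end{equation}
By continuity, $H^-(\beta)$ and $H^+(\beta)$ have a common value $m$. Suppose that $h(\beta)<m$, and choose $t\in(\alpha,\beta)$ so close to $\beta$ that $h<m$ on $[t,\beta]$. Then $H^+(t)\le m$. The value $H^-(\beta)=m$ is attained in $[\beta-\rho,t)$, so $H^-(t)\ge m$. This contradicts $t\in U$ and proves \eqref{contact}.

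\smallskip

Let $0\le s\le\rho$. By \eqref{contact} we have $v_s(\beta)=h(\beta)$. Thus the non-negative function $v_\rho-v_s$ vanishes at the right endpoint of each component of $U$, and
\begin{equation}\label{sign}
\int_U(v_\rho-v_s)'\le0.
\end{equation}
For a Lipschitz function $w$, put $D(w)=(w')_-$ on $U$ and $D(w)=(w')_+$ off $U$. Then $(w')_+=D(w)+\chi_Uw'$, and \eqref{sign} gives
$$V(\rho)-V(s)\le\int_\R\big(D(v_\rho)-D(v_s)\big).$$
Let $r(t)$ be the least $s\in[0,\rho]$ with $v_s(t)=v_\rho(t)$. The derivatives of $v_s$ and $v_\rho$ agree almost everywhere on $\{r\le s\}=\{v_s=v_\rho\}$. Since $D(v_s)\ge0$, it follows that $V(\rho)-V(s)\le\int_{\{r>s\}}D(v_\rho)$. Integrating in $s$, we obtain
\begin{equation}\label{weighted}
\rho V(\rho)-\int_0^\rho V(s)\dd s\le\int_\R r(t)\,D(v_\rho)(t)\dd t.
\end{equation}

\subsubsection{The slope estimate}
Suppose that $v_\rho$ is differentiable at $t$ and that $r=r(t)>0$. By the minimality of $r$, we have $v_\rho(t)=A_rg(t)$ for some $g=g_j$. For $0\le\delta<r$,
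$$v_\rho(t-\delta)\ge\frac1{2(r-\delta)}\int_{t-r}^{t+r-2\delta}g,$$
with equality at $\delta=0$. Differentiating at $\delta=0$, we find
$$r\,v_\rho'(t)\le g(t+r)-v_\rho(t)\le H^+(t)-h(t).$$
Symmetrically, $-r\,v_\rho'(t)\le H^-(t)-h(t)$. We use the first bound off $U$, where $H^+\le H^-$, and the second bound on $U$. This gives
$$r\,D(v_\rho)\le\min\{H^-,H^+\}-h\quad\text{almost everywhere}.$$
Together with \eqref{weighted}, this proves \eqref{gronwall}.

\subsubsection{Integration over the scales}
We first check that $V(s)\to V(0)$ as $s\to0$. Take $s_k\to0$, and a point $t$ at which $h$, all the $g_j$ and all the $v_{s_k}$ are differentiable. The function $v_{s_k}$ is touched from below at $t$ by $h$, or by some $A_rg_j$ with $0<r\le s_k$. Hence
$$v_{s_k}'(t)=h'(t)\qquad\text{or}\qquad v_{s_k}'(t)=\frac{g_j(t+r)-g_j(t-r)}{2r}.$$
For large $k$ the second case can occur only if $g_j(t)=h(t)$, and then $g_j'(t)=h'(t)$ because $g_j\le h$. So $v_{s_k}'\to h'$ almost everywhere, and dominated convergence applies.

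\smallskip

Let $W(\rho)=\rho^{-1}\int_0^\rho V$. Then $W(0+)=V(0)$, and \eqref{gronwall} gives $W'(\rho)\le B(\rho)/\rho^2$ almost everywhere. Using \eqref{gronwall} once more, and the monotonicity of $B$, we get
\begin{equation}\label{integrated}
V(\rho)\le W(\rho)+\frac{B(\rho)}\rho\le V(0)+\int_0^\infty\frac{B(s)}{s^2}\dd s.
\end{equation}

To compute the last integral, fix $\tau>h(t)$, and let $(a,b)$ be the component of $\{h<\tau\}$ that contains $t$. Then $\min\{H_s^-(t),H_s^+(t)\}\ge\tau$ if and only if $s\ge\max\{t-a,b-t\}$. By Tonelli's theorem,
$$\int_0^\infty\frac{B(s)}{s^2}\dd s=\int_\R\sum_{(a,b)}\int_a^b\frac{\dd t}{\max\{t-a,b-t\}}\dd\tau=2\log2\int_\R\nu(\tau)\dd\tau,$$
where the sum is over the bounded components of $\{h<\tau\}$ and $\nu(\tau)$ is their number. For almost every $\tau$, each right endpoint $b$ satisfies $h(b)=\tau$ and $h'(b)>0$. The area formula gives $\int\nu\le\int(h')_+=V(0)$. Inserting this in \eqref{integrated} proves Lemma \ref{core}. \qed

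\subsubsection{Conclusion}\label{approx}
Let $\G=\{g_1,g_2,\dots\}$ and $h=\sup_jg_j$. We may assume that $\Var(h)<\infty$. Fix $n$ and $\rho$, and define $v_\rho$ from $h,g_1,\dots,g_n$ as in Lemma \ref{core}. Let $\phi_\epsilon\ge0$ be a standard mollifier, and define $v_\rho^\epsilon$ in the same way from $h*\phi_\epsilon$ and the $g_j*\phi_\epsilon$. Lemma \ref{core} and its reflection give
$$\Var(v_\rho^\epsilon)\le\kappa\Var(h*\phi_\epsilon)\le\kappa\Var(h).$$
We have $v_\rho^\epsilon\le v_\rho*\phi_\epsilon$. Considering one average at a time, we also have $\liminf_{\epsilon\to0}v^\epsilon_\rho\ge v_\rho$ almost everywhere. Hence $v_\rho^\epsilon\to v_\rho$ in $L^1_{loc}$. As $n,\rho\to\infty$, the functions $v_\rho$ increase to $\max\{h,\sup_jMg_j\}$, which equals $\sup_jMg_j$ almost everywhere. The inequality in Theorem \ref{thm2}(i) follows from the lower semicontinuity of the variation.

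\subsection{Non-centered case}

\begin{lemma}\label{cross}
Let $\G$ be a uniformly bounded family with a common Lipschitz constant. Let $h$ be Lipschitz, with $g\le h$ for all $g\in\G$, and put $v=\max\{h,\sup_\G\wM g\}$. Then $\int_\R|v'|\le\int_\R|h'|$, and for $\alpha<\beta$,
$$\int_\alpha^\beta|v'|\le\int_\alpha^\beta|h'|+2\osc_{[\alpha,\beta]}v.$$
\end{lemma}

\begin{proof}
If some $g\in\G$ has average greater than $\tau$ on an interval, that interval lies in $\{v>\tau\}$ and contains a point where $h>\tau$. So every component of $\{v>\tau\}$ contains such a point. Since $h\le\tau$ at its finite endpoints, its closure contains at least as many solutions of $h=\tau$ as it has finite endpoints.

For almost every $\tau$ these closures are disjoint, and their finite endpoints are exactly the solutions of $v=\tau$. The area formula gives the first inequality. For the second, at most two solutions of $v=\tau$ in $(\alpha,\beta)$ are endpoints of components not contained in $[\alpha,\beta]$. There are none unless $\tau\in v([\alpha,\beta])$.
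\end{proof}

Theorem \ref{thm2}(ii) follows by the approximation of \S\ref{approx}, with no truncation of the radii.

\section{Proof of Theorem \ref{thm2} - Sharpness}

The example realizes each inequality of the previous section almost with equality. Its envelope has many valleys, and in each of them the maximal functions produce a dense comb of narrow peaks.

\subsection{A narrow peak}
Fix $T\ge1$, $0<\delta<1/10$ and $0<\epsilon\le\eta\le\delta^3$. Put
$$p(z)=\frac{\eta}{\min\{z,1-z\}}\qquad(0<z<1).$$
Given $y\in[\frac12+\delta,1-\delta]$ and $P,Q\in[1,T]$, let
$$r=y+\epsilon/Q,\qquad I=[y-r,y+r],\qquad m=2r\,p(y).$$
Then $r\le1$ and $m\le2\delta^2$. Define $g=Q$ on $[-\epsilon/Q,0]$, which is the left end of $I$, and $g=P$ on $[y+r-m/P,\,y+r]\subset[1,2]$. Put $g=0$ on the rest of $I$, and $g=-T$ outside $I$. Averaging over $I$ gives
\begin{equation}\label{peak}
Mg(y)\ge p(y)+\frac\epsilon{2r}.
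\end{equation}
We claim that $Mg\le0$ outside $I$, and that
\begin{equation}\label{floor}
Mg\le p\quad\text{on }(0,1)\setminus J,\qquad J=\Big(y-\frac{\epsilon}{2P(1-2\delta)},\ y+\frac\epsilon{2Q}\Big).
\end{equation}

If one of the points $z\pm s$ lies outside $I$, then $g(z-s)+g(z+s)\le0$. This proves the first claim. For $z\in(0,1)$, the averages over subintervals of $I$ centered at $z$ are non-negative and nondecreasing in the radius. Hence $Mg(z)$ is the average over the largest such subinterval.

\smallskip

If $z=y+t$ with $t\ge\epsilon/(2Q)$, that subinterval misses the left block. Since $r\ge1-y$,
$$Mg(z)=p(y)\,\frac r{r-t}\le p(y)\,\frac{1-y}{1-y-t}=p(z).$$
If $z=y-t$ with $t\ge\epsilon/(2P(1-2\delta))$, then
$$Mg(z)=\frac{\epsilon+(m-2Pt)_+}{2(r-t)}.$$
When $2Pt\ge m$, this is at most $\epsilon/(2z)\le p(z)$. Otherwise $t<\delta^2$, so that $z>\frac12$ and
$$2(r-t)\,p(z)=2\eta\,\frac{r-t}{1-y+t}\ge m-4\eta\delta^{-2}t\ge m-4\delta t\ge\epsilon+m-2Pt.$$
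This proves \eqref{floor}.

\subsection{One valley}
Let
$$S=\big[\delta,\tfrac12-\delta\big]\cup\big[\tfrac12+\delta,1-\delta\big],\qquad \ell=\frac{\epsilon\,(1+1/T)}{2(1-2\delta)},$$
and let $y$ run over a grid of mesh $\ell$ in each half of $S$. In the right half we use the functions above with $(P,Q)=(1,T)$. In the left half we use the reflections about $\frac12$ of the functions with $(P,Q)=(T,1)$. This gives a finite family, each member of which is at most $T\chi_{(-\infty,0]}+\chi_{[1,2]}$.

\smallskip

The corresponding windows $J$ have length at most $\ell$, are disjoint, and lie in $[\delta/2,1-\delta/2]$. On the latter interval $p\le2\delta^2$, and the variation of $p$ is at most $4\delta^2$.

\smallskip

Suppose that a continuous function $v$ is at least $p(y)+\epsilon/(2r)$ at every grid point and at most $p$ at the endpoints of every window. Then its variation over the windows is at least $\sum_y\epsilon/r-4\delta^2$. As $\epsilon\to0$,
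$$\sum_y\frac\epsilon r\ \longrightarrow\ \frac{2(1-2\delta)T}{T+1}\int_S\frac{\dd y}{\max\{y,1-y\}}=\frac{T}{T+1}\,4\log2-O(\delta).$$
Given $\eta$, we fix $\epsilon$ so small that the sum is within $\delta$ of its limit.

\subsection{Conclusion}
Let $d_k=(8/\delta)^k$, and put
$$h=T\chi_{(-\infty,0]}+\sum_{k=1}^n\chi_{[d_k,2d_k]}.$$
For $1\le k\le n$, take the family just constructed with $\eta=\delta^3/d_k$, and dilate it by $d_k$. We call this generation $k$. Its members are at most $h$, and $p$ becomes $p_k(z)=\delta^3/\min\{z,d_k-z\}$.

\smallskip

For each maximal interval on which $h$ is constant, add the function that equals $h$ on that interval and $-T$ elsewhere. The maximal functions of these additional members are at most $h$ away from the jumps of $h$. The resulting finite family $\G$ has envelope $h$. Let $v=\sup_\G Mg$.

\smallskip

Consider $z\in[\delta d_k/2,d_k)$. There $h=0$, and $v$ is continuous because all the members of $\G$ are locally constant. The generations $l<k$ contribute at most $0$ to $v(z)$, since $z>2d_l$. By \eqref{floor}, the generations $l>k$ contribute at most $p_l(z)=\delta^3/z\le p_k(z)$. So $v\le p_k$ at the endpoints of the windows of generation $k$, while \eqref{peak} holds at the grid points. In addition, $v\ge1$ on each $(d_k,2d_k)$ and $v=0$ on $(2d_n,\infty)$. Therefore
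$$\Var(v)\ge n\Big(2+\frac T{T+1}\,4\log2-O(\delta)\Big),\qquad \Var(h)=2n+T.$$
Let $n\to\infty$, and then $\delta\to0$ and $T\to\infty$. The lower bound for the quotient tends to $1+2\log2$. Adding $T$ to all the functions makes them non-negative and changes neither variation. This completes the proof of Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm1} - Boundedness}\label{sec:bound}

In this section we prove \eqref{main} for non-negative test functions. The extension to $X$ is made in the next section, together with the continuity.

\subsection{The estimate on a line}
We need two standard facts. First, the weak type inequality gives, for $\omega\ge0$,
\begin{equation}\label{weak}
\big|\{\wM\omega>\lambda\}\big|\le\frac4\lambda\int_{\{\omega>\lambda/2\}}\omega\le\frac8\lambda\int_\R\big(\omega-\lambda/4\big)_+.
\end{equation}
Second, let $g$ be Lipschitz with $|g'|\le\omega$, and write $g_I$ for its average over $I$. If $t\in I$ and $\delta\in\R$, then
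\begin{equation}\label{lip}
|g_{I+\delta}-g_I|\le\frac{\min\{|I|,|\delta|\}}{|I|}\,\big(|I|+|\delta|\big)\,\wM\omega(t)\le2|\delta|\,\wM\omega(t).
\end{equation}
This follows from Fubini's theorem, since the convex hull of $I\cup(I+\delta)$ contains $t$.

\begin{lemma}\label{tail}
Let $\omega\ge0$ be bounded with compact support. Let $\G$ be a countable, uniformly bounded family of Lipschitz functions with $|g'|\le\omega$. If $v=\sup_\G Mg$ or $v=\sup_\G\wM g$, then
$$\int_\R\big(|v'|-8\lambda\big)_+\le72\int_\R(\omega-\lambda)_+\qquad(\lambda>0).$$
\end{lemma}

\begin{proof}
The envelope $h=\sup_\G g$ satisfies $|h'|\le\omega$ and $h\le v$.

\smallskip

{\it Centered case.} Centered averages preserve affine functions. We may therefore apply Lemma \ref{core} to $h(t)-\lambda t$ and $g_j(t)-\lambda t$, $1\le j\le n$, and obtain
$$\int_\R(v_\rho'-\lambda)_+\le\kappa\int_\R(h'-\lambda)_+.$$
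Adding the reflected inequality gives $\int(|v_\rho'|-\lambda)_+\le\kappa\int(\omega-\lambda)_+$. As $n,\rho\to\infty$, the functions $v_\rho$ increase to $v$ with a common Lipschitz constant. The claim follows from the weak lower semicontinuity of convex functionals.

\smallskip

{\it Non-centered case.} Let $E=\{\wM\omega>4\lambda\}$, which is a bounded open set. By \eqref{lip}, $|v'|\le8\lambda$ almost everywhere off $E$. If $(\alpha,\beta)$ is a component of $E$, then $\wM\omega(\alpha)\le4\lambda$. Hence $\int_\alpha^\beta|h'|\le4\lambda(\beta-\alpha)$, and \eqref{lip} gives $\osc_{[\alpha,\beta]}v\le16\lambda(\beta-\alpha)$. By Lemma \ref{cross} and \eqref{weak},
$$\int_\R\big(|v'|-8\lambda\big)_+\le\int_E|v'|\le36\lambda|E|\le72\int_\R(\omega-\lambda)_+.\qedhere$$
\end{proof}

\subsection{The remaining variables}
Let $M_jF$ denote $\wM$ applied to $|F|$ in the variable $x_j$. Put $L_k(t)=\int_1^t(1+\log s)^k\dd s$ for $t\ge1$, and $L_k(t)=0$ for $t\le1$. For $F\ge0$, \eqref{weak} gives
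\begin{align*}
\int L_k(M_jF)&=\int_1^\infty(1+\log s)^k\,\big|\{M_jF>s\}\big|\dd s\\
&\le4\int_{\{F>1/2\}}F\,(1+\log2F)^{k+1}\le2\int L_{k+1}(4F).
\end{align*}
Since $L_0(t)=(t-1)_+$, iteration yields the classical estimate
\begin{equation}\label{iterate}
\int_{\R^d}\big(M_2\cdots M_dF-\lambda\big)_+\le2^{d-1}\lambda\int_{\R^d}L_{d-1}\big(4^{d-1}|F|/\lambda\big).
\end{equation}

\subsection{Conclusion}
Let $0\le f\in C_c^\infty(\R^d)$. By symmetry we take $i=1$, and write $x=(t,x')$. Fix $x'$. Let $R'$ run over the boxes in $\R^{d-1}$ with rational vertices that are centered at the origin, or that contain it, according to the case. Put
$$g_{R'}(t)=\frac1{|R'|}\int_{x'+R'}f(t,y')\dd y'.$$
Then $\MM f(\cdot,x')$ equals $\sup_{R'}Mg_{R'}$ or $\sup_{R'}\wM g_{R'}$, and
$$|g_{R'}'|\le\omega:=M_2\cdots M_d(\partial_1f)(\cdot,x').$$
We apply Lemma \ref{tail}, integrate in $x'$ and use \eqref{iterate}. The result is
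\begin{equation}\label{smooth}
\int_{\R^d}\big(|\partial_1\MM f|-8\lambda\big)_+\le72\cdot2^{d-1}\lambda\int_{\R^d}L_{d-1}\big(4^{d-1}|\partial_1f|/\lambda\big).
\end{equation}
This implies \eqref{main}, since $L_{d-1}(u)\le u(1+\log u)^{d-1}$ for $u\ge1$.

\section{Proof of Theorem \ref{thm1} - Continuity}

\subsection{Set up}
The function $\Phi$ is convex and doubling. By the Sobolev inequality, $X$ embeds in $L^1\cap L^{d/(d-1)}\subset L^\Phi$. Cutting off and mollifying, we see that every non-negative element of $X$ is a limit of non-negative test functions. The map $f\mapsto|f|$ is continuous on $X$, by dominated convergence and the fact that $\nabla f=0$ almost everywhere on $\{f=0\}$.

\smallskip

It therefore suffices to prove the following lemma. Indeed, it extends \eqref{smooth} to $X$, by Fatou's lemma on the left and dominated convergence on the right, and this gives (i). To obtain (ii), let $f_k\to f$ in $X$. Use the lemma to choose test functions $\tilde f_k\ge0$ with
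$$\big\|\tilde f_k-|f_k|\big\|_X+\big\|\nabla\MM\tilde f_k-\nabla\MM f_k\big\|_{L^1(K)}\le1/k,$$
and apply it once more to $\tilde f_k\to|f|$.

\begin{lemma}\label{conv}
Suppose that $0\le f_k\in C_c^\infty(\R^d)$ and $f_k\to f$ in $X$. Then $\MM f\in W^{1,1}_{loc}(\R^d)$, and $\nabla\MM f_k\to\nabla\MM f$ in $L^1(K)$ whenever $|K|<\infty$.
\end{lemma}

Put $\mathcal N=M_1M_2\cdots M_d$. Since $\MM\le\mathcal N$, the operator $\MM$ is bounded on $L^{d/(d-1)}$, and $\MM f_k\to\MM f$ in that space. The functions $\Phi(|\nabla f_k|)$ converge in $L^1$, so \eqref{smooth} shows that
$$\lim_{\lambda\to\infty}\ \sup_k\int_{\R^d}\big(|\partial_1\MM f_k|-\lambda\big)_+=0.$$
We shall prove that every subsequence of $\partial_1\MM f_k$ has a further subsequence that converges almost everywhere. By Vitali's theorem this subsequence converges in $L^1(K)$, and its limit must be the distributional derivative $\partial_1\MM f$. The other directions are treated in the same way, and the lemma follows.

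\subsection{Convergence of the averages}
By \eqref{weak} and \eqref{iterate}, $\mathcal NF\to0$ in measure when $F\to0$ in $L^\Phi$. Passing to a subsequence and using the Borel--Cantelli lemma, we may assume that
\begin{equation}\label{good}
\sum_k\Big(\mathcal N(f_{k+1}-f_k)(x)+\mathcal N(\partial_1f_{k+1}-\partial_1f_k)(x)\Big)<\infty
\end{equation}
for almost every $x$. Fix $x'$ such that \eqref{good} holds at $(t,x')$ for almost every $t$, and call these values of $t$ {\it good}.

\smallskip

Let $\mathcal P$ be the compact space of generalized boxes $R=\prod_j[-a_j,b_j]$ with $a_j,b_j\in[0,\infty]$. In the centered case we require $a_j=b_j$. For a test function $F$, its average over $x+R$ extends continuously to $R\in\mathcal P$. A side of length zero means evaluation in that variable, and the average is zero if some side is infinite.

\smallskip

Let $u_k(t)\in C(\mathcal P)$ be the function that assigns to $R$ the average of $f_k$ over $(t,x')+R$. Then $u_k:\R\to C(\mathcal P)$ is of class $C^1$, and $\MM f_k(t,x')=\max_{\mathcal P}u_k(t)$. For $w_k=u_{k+1}-u_k$ we have
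$$\|w_k(t)\|\le\mathcal N(f_{k+1}-f_k)(t,x'),$$
and, by \eqref{lip},
$$\|w_k(t+\delta)-w_k(t)\|\le2|\delta|\,\mathcal N(\partial_1f_{k+1}-\partial_1f_k)(t,x')\qquad(\delta\in\R).$$
In view of \eqref{good}, $u_k$ converges locally uniformly to a function $u:\R\to C(\mathcal P)$. At a good point $t$ the difference quotients converge uniformly in $\delta$. Hence $u$ is differentiable at $t$, and $u_k'(t)\to u'(t)$ in $C(\mathcal P)$.

\subsection{Stability of the maximizing boxes}
Put $\phi(t)=\max_{\mathcal P}u(t)$, and let $\mathcal R(t)\subset\mathcal P$ be the set where this maximum is attained. Suppose that $t$ is good and that $u'(t)$ is not constant on $\mathcal R(t)$. Choose a rational number $q$ strictly between two of its values there. Then $t$ is a strict local minimum of $s\mapsto\phi(s)-qs$. A function has only countably many strict local minima, so $u'(t)$ is constant on $\mathcal R(t)$ for almost every $t$.

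\smallskip

Take such a $t$ at which, in addition, all the Lipschitz functions $\MM f_k(\cdot,x')$ are differentiable. If $R_k$ maximizes $u_k(t)$, then
$$\partial_1\MM f_k(t,x')=u_k'(t)(R_k),$$
because $s\mapsto u_k(s)(R_k)$ touches $\MM f_k(\cdot,x')$ from below at $t$. Every accumulation point of $(R_k)$ belongs to $\mathcal R(t)$, since $u_k(t)\to u(t)$ uniformly on $\mathcal P$. So $\partial_1\MM f_k(t,x')$ converges to the constant value of $u'(t)$ on $\mathcal R(t)$.

\smallskip

The set where $\partial_1\MM f_k$ fails to converge is measurable, and we have shown that it meets almost every line parallel to $e_1$ in a null set. This proves Lemma \ref{conv}, and with it parts (i) and (ii) of Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm1} - Optimality}

Let $Y$ be the closure of $C_c^\infty(\R^d)$ in the norm $\|f\|_{W^{1,1}}+\|\nabla f\|_{L^\Psi}$. By convexity, every $f\in Y$ satisfies $\int\Psi(|\nabla f|)<\infty$. For an open cube $Q$ and an integer $n\ge1$, let $Y_{Q,n}$ be the set of $f\in Y$ such that $\MM f$ has variation at most $n$ on $Q$. This set is closed, because $\MM:Y\to L^{d/(d-1)}$ is continuous and the variation is lower semicontinuous. We show that it has empty interior. Baire's theorem, applied to the cubes with rational vertices, then gives (iii).

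\smallskip

Suppose that some $F\in C_c^\infty(\R^d)$ is an interior point of $Y_{Q,n}$. After a translation, $Q=(-\sigma,\sigma)^d$. Fix a smooth $\psi\ge0$ supported in $[-1,1]^d$ with $\int\psi=1$, and put
$$m=\frac{4^{d+2}\,n}{\log^{d-1}(1/\epsilon)},\qquad\varphi_\epsilon(x)=m\,\epsilon^{1-d}\,\psi(x/\epsilon).$$
For every $\Lambda>0$, the hypothesis on $\Psi$ gives
$$\int\Psi\big(\Lambda|\nabla\varphi_\epsilon|\big)\le(2\epsilon)^d\,\Psi\big(C\Lambda m\epsilon^{-d}\big)=o\big(m\log^{d-1}(1/\epsilon)\big)=o(1)$$
as $\epsilon\to0$. Also $\|\varphi_\epsilon\|_{W^{1,1}}=O(m)$. Thus $\varphi_\epsilon\to0$ in $Y$, and $F+\varphi_\epsilon\in Y_{Q,n}$ for small $\epsilon$.

\smallskip

Let $b=1+\|F\|_\infty$, and define $\ell$ by $\ell^{d-1}=4^{-d}m/(8b)$. For small $\epsilon$ we have $2\epsilon<\ell<\sigma$. Take $x'\in[2\epsilon,\ell]^{d-1}$ and put $P=x_2\cdots x_d$. The box centered at $(0,x')$ with half-sides $\epsilon,2x_2,\dots,2x_d$ contains the support of $\varphi_\epsilon$. Any box that contains $(\sigma/2,x')$ and meets this support has volume at least $2^{-d-1}\sigma P$, provided that $\epsilon\le\sigma/4$. Since $\int\varphi_\epsilon=m\epsilon$,
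$$\MM\varphi_\epsilon(0,x')\ge\frac{4^{-d}m}{P},\qquad\MM\varphi_\epsilon(\sigma/2,x')\le\frac{2^{d+1}m\epsilon}{\sigma P}.$$
We have $|\MM(F+\varphi_\epsilon)-\MM\varphi_\epsilon|\le b$ and $2b\le4^{-d-1}m/P$. So, for small $\epsilon$, the Lipschitz function $\MM(F+\varphi_\epsilon)$ drops by at least $4^{-d-1}m/P$ between these two points. Integrating in $x'$, we obtain
$$\int_Q\big|\partial_1\MM(F+\varphi_\epsilon)\big|\ge4^{-d-1}\,m\,\log^{d-1}\Big(\frac{\ell}{2\epsilon}\Big).$$
The right-hand side tends to $4n$, because $|\log\ell|=O(\log\log(1/\epsilon))$. This contradiction completes the proof of Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm3}}

We first note that both inequalities of Theorem \ref{thm2} hold on $\Z$. In the centered case, extend each function $g$ by the value $g(n)$ on $[n-\frac12,n+\frac12)$. Every centered average of the extension at an integer is a convex combination of discrete centered averages, so the two maximal functions agree on $\Z$. The supremum of the extended maximal functions is continuous near each integer, and its variation therefore dominates that of its restriction to $\Z$. In the non-centered case, every maximal run of integers on which $\sup_\G\wM g>\tau$ contains an integer at which $\sup_\G g>\tau$, as in Lemma \ref{cross}. It remains to count endpoints and integrate in $\tau$.

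\smallskip

Now let $\nabla f\in l^1(\Z^d)$, so that $f$ is bounded. Take $i=1$ and fix $n'\in\Z^{d-1}$. Let $\G$ consist of the averages of $|f|$ in the last $d-1$ variables over the boxes admissible for $n'$, regarded as functions of $n_1$. A box that contains both $n'$ and $m'$ has at least $\prod_{j\ge2}(1+|n_j-m_j|)$ points. So the envelope $h$ of $\G$ satisfies
$$|h(n_1+1)-h(n_1)|\le\sum_{m'\in\Z^{d-1}}|\partial_1f(n_1,m')|\prod_{j=2}^d\frac1{1+|n_j-m_j|}.$$
By the discrete form of Theorem \ref{thm2},
$$\sum_{n_1\in\Z}|\partial_1\MM f(n_1,n')|\le\kappa\sum_{m\in\Z^d}|\partial_1f(m)|\prod_{j=2}^d\frac1{1+|n_j-m_j|}.$$
The sum of $(1+|k|)^{-1}$ over any $N$ consecutive integers is at most $2+2\log N$. Summing over $n'$ in the projection of $Q$ proves the inequality.

\smallskip

Finally, if $f$ is the unit mass at the origin, then $\MM f(n)$ equals $\prod_j(2|n_j|+1)^{-1}$ in the centered case and $\prod_j(|n_j|+1)^{-1}$ in the non-centered case. For $Q=\{0,\dots,N-1\}^d$, the terms with $n_1=0$ already contribute at least $2^{-d}(\log N)^{d-1}$. \qed

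\end{document}
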